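\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ZI}{ZI}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\CC}{\cat{C}}
\newcommand{\DD}{\cat{D}}

\begin{document}
\title[Sheaf representation of monoidal categories: a short proof]{A short proof of the sheaf representation of monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The sheaf representation theorem of Barbosa and Heunen has a short proof that covers its finitary and infinitary forms at once and needs no braiding.
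  Being a central idempotent amounts to the invertibility of certain morphisms.
  Consequently sections can be built as categories of fractions, and locality of the stalks can be tested on a single object.
  The argument also closes two gaps in the original proof, which are exhibited by examples.
\end{abstract}
\maketitle

\section{Introduction}

A sheaf representation cuts a structure into pieces that cannot be cut further, and records how to reassemble them.
A monoidal category $\CC$ is cut along its \emph{central idempotents}, which form a semilattice $\ZI(\CC)$.
Pairs of vector spaces over a field $k$, for instance, come apart along $(k,0)$ and $(0,k)$.
The pieces should be \emph{local}: their tensor unit is not a join of smaller central idempotents, where one may consider finite joins ($\vee$-local) or all joins ($\bigvee$-local).
Reassembly uses that joins are \emph{universal}, meaning that they are colimits which survive tensoring.

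Parts (a) and (b) below are the main theorem of Barbosa and Heunen~\cite{bh}. The aim of this article is to prove it simply.

\begin{theorem*}
  Let $\CC$ be a small monoidal category.
  \begin{enumerate}
    \item[(a)] If its central idempotents have universal finite joins, there is a sheaf of $\vee$-local monoidal categories whose global sections are monoidally equivalent to $\CC$.
    \item[(b)] If its central idempotents have universal joins and form a spatial frame, there is such a sheaf of $\bigvee$-local monoidal categories.
  \end{enumerate}
  For nontrivial $\CC$, the base space is the spectrum of $\ZI(\CC)$ with two points added.
  The stalk at a point $x$ of the spectrum contains the category $\CC_x$ of germs at $x$ as a full monoidal subcategory, and its central idempotents are exactly the germs of those of $\CC$.
\end{theorem*}

The only earlier proof we know is that of~\cite[Sections~2--9]{bh}.
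It constructs the monoidal structure of sections, restrictions and stalks by hand, computes the central idempotents of sections and stalks with string diagrams, and shows that stalks inherit universal joins.
We replace this work by three observations.
First, $u \colon U \to I$ is a central idempotent just when all $u \otimes A \otimes U$ and $U \otimes A \otimes u$ are invertible, so half-braidings need never be transported.
Second, sections can be defined by inverting morphisms, after which their structure comes from a universal property.
Third, all objects $A$ can be listed in one array $G$. Centrality in a stalk is then witnessed by two isomorphisms, and so spreads to a neighbourhood.

The arrays and the two added points also repair the construction of~\cite{bh}, which has the spectrum as its base and the categories $\CC_x$ as its stalks.
In general there is no representation over the spectrum itself (Example~\ref{ex:objects}), and without a braiding $\CC_x$ need not be local (Example~\ref{ex:relations}).
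For braided categories with well-behaved coproducts, such as toposes in case~(a), our argument does give exactly that base and those stalks (Corollary~\ref{cor:spectrum}).
The final clauses of the Theorem matter: without them, (a) and (b) hold for every small monoidal category, by a one-paragraph construction that decomposes nothing (Proposition~\ref{prop:three}).

The plan of localising at central idempotents, gluing by universal joins, and using primality for locality is that of~\cite{bh}, which follows Lambek and Moerdijk~\cite{lm}.
The elementary arguments about idempotents adapt those of Boyarchenko and Drinfeld~\cite{bd}; see also~\cite[Section~2]{eht}, and~\cite[Section~4]{hogancamp} for centrality in the triangulated setting.
Monoidal categories of fractions are due to Day~\cite{day}, and restriction to a subunit of a braided category was recognised as a localisation by Enrique Moliner, Heunen and Tull~\cite[Proposition~5.2]{eht}.
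The array $G$ plays the role of the diagonal element of a reduced power in model theory.

Section~\ref{sec:idempotents} proves the invertibility criterion, and Section~\ref{sec:joins} recalls the hypotheses.
Section~\ref{sec:presheaf} builds and glues sections, Section~\ref{sec:stalks} treats stalks, and Section~\ref{sec:sheaf} completes the proof.
The rest is commentary: Section~\ref{sec:bases} varies the base space, Section~\ref{sec:examples} gives the two examples, and Section~\ref{sec:further} asks two questions.
No result of~\cite{bh} is used.

\section{Central idempotents}\label{sec:idempotents}

This section turns centrality from a structure into a property.
The hypotheses and conclusions of the Theorem are invariant under monoidal equivalence, so we take all monoidal categories to be strict~\cite[XI.3]{maclane}.
Juxtaposition denotes the tensor product and binds more tightly than composition $\circ$. An object also names its identity morphism. Thus $uAU$ means $u \otimes \mathrm{id}_A \otimes \mathrm{id}_U$.

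\begin{definition}
  A \emph{central idempotent} is a morphism $u \colon U \to I$ for which $uU$ and $Uu$ are equal and invertible, together with a natural isomorphism $\sigma_A \colon UA \to AU$, its \emph{half-braiding}, satisfying
  \[
    \sigma_{AB} = A\sigma_B \circ \sigma_A B, \qquad Au \circ \sigma_A = uA.
  \]
  Put $(u,\sigma) \leq (v,\tau)$ when $u = v \circ m$ for some $m \colon U \to V$ with $Am \circ \sigma_A = \tau_A \circ mA$ for all $A$.
  Identifying the two when $m$ is invertible gives the set $\ZI(\CC)$.
\end{definition}

\begin{lemma}\label{lem:cancel}
  Let $u \colon U \to I$ be a morphism and $Z$ an object such that $uU$ and $Zu$ are invertible. If $g,h \colon Z \to BU$ satisfy $Bu \circ g = Bu \circ h$, then $g=h$.
\end{lemma}
\begin{proof}
  Tensor with $U$ and cancel $BuU$ to get $gU=hU$.
  Then $g \circ Zu = BUu \circ gU = BUu \circ hU = h \circ Zu$.
\end{proof}

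\begin{lemma}\label{lem:criterion}
  A morphism $u \colon U \to I$ underlies a central idempotent if and only if $uAU$ and $UAu$ are invertible for every object $A$. The half-braiding is then unique.
\end{lemma}
\begin{proof}
  Necessity follows from two instances of the interchange law:
  \[
    uAU \circ U\sigma_A = \sigma_A \circ uUA, \qquad
    \sigma_A \circ UAu = AUu \circ \sigma_A U.
  \]
  Conversely, the isomorphism $\sigma_A = uAU \circ (UAu)^{-1}$ satisfies $Au \circ \sigma_A = uA$.
  Lemma~\ref{lem:cancel} applies to every $Z$ of the form $UA$, so no other morphism does.
  The same lemma gives
  \[
    uU = Uu, \qquad fU \circ \sigma_A = \sigma_B \circ Uf, \qquad \sigma_{AB} = A\sigma_B \circ \sigma_A B,
  \]
  where $f \colon A \to B$ in the second equation: applying $u$ to the last factor of the codomain turns both sides into $uu$, $uf$, and $uAB$, respectively.
\end{proof}

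\begin{lemma}\label{lem:order}
  For central idempotents $u$ and $v$, the following are equivalent: $u \leq v$; $u = v \circ m$ for some $m$; and $Uv$ is invertible.
  The morphism $m$ is unique, and $\ZI(\CC)$ is a semilattice with top $1=\mathrm{id}_I$ and $u \wedge v = uv$.
\end{lemma}
\begin{proof}
  If $Uv$ is invertible, take $m = uV \circ (Uv)^{-1}$.
  If $u = v \circ m$, then $UAv \circ UAm = UAu$ is invertible, so $UA$ is a retract of $UAV$.
  Hence $UAv$ is a retract of the isomorphism $UAVv$, and is invertible; in particular $Uv$ is.
  Lemma~\ref{lem:cancel} for $v$ now shows that $m$ is unique, and that $Am \circ \sigma_A = \tau_A \circ mA$, since $Av$ takes both sides to $uA$.
  Uniqueness makes $\leq$ antisymmetric.

  The morphisms $uvAUV = vAUV \circ uVAUV$ and $UVAuv = UVAu \circ UVAUv$ are invertible, so $uv$ is a central idempotent. It factors through $u$ and $v$. If $w \leq u,v$, then $Wuv = Wu \circ WUv$, where $WUv$ is invertible by the first paragraph, so $w \leq uv$.
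\end{proof}

\section{Universal joins}\label{sec:joins}

Here we recall the remaining terms in the Theorem from~\cite{bh}.
For any object $A$, the morphisms $Am$ of Lemma~\ref{lem:order} make $u \mapsto AU$ a functor $\ZI(\CC) \to \CC$.

\begin{definition}
  The central idempotents of $\CC$ have \emph{universal finite joins} when $\ZI(\CC)$ has finite joins and each functor $u \mapsto AU$ sends the least element $0$ to an initial object, and each square $u \wedge v \leq u,v \leq u \vee v$ to a pushout.\footnote{In~\cite{bh} the least central idempotent is introduced as an initial object $0$ with $A \otimes 0 \simeq 0$. The squares are also required to be pullbacks there, which we will not need.}
  They have \emph{universal joins} when $\ZI(\CC)$ has all joins and each of these functors sends the join of any subset closed under binary meets to the colimit over that subset. The empty subset shows that $A0$ is again initial.
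\end{definition}

\begin{lemma}\label{lem:distributive}
  Universal finite joins make $\ZI(\CC)$ a distributive lattice.
\end{lemma}
\begin{proof}
  Let $t = (w \wedge u) \vee (w \wedge v)$. The morphisms $WU \to T \leftarrow WV$ over $I$ agree on $WUV$ by uniqueness. They induce a morphism over $I$ from the pushout $W(U \vee V)$ to $T$. So $w \wedge (u \vee v) \leq t$.
\end{proof}

From now on $\CC$ is as in case (a) or (b) of the Theorem.
The word \emph{admissible} means finite in case (a) and arbitrary in case (b).

\begin{definition}
  A monoidal category is \emph{local} when it has at least two central idempotents, and every admissible family of them with join $1$ contains $1$. This is called $\vee$-local in case (a) and $\bigvee$-local in case (b).

  A \emph{sheaf of monoidal categories} on a topological space is a presheaf of monoidal categories and strict monoidal functors whose objects and morphisms each form a sheaf of sets. It is a sheaf \emph{of local categories} when every stalk is local.
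\end{definition}

Limits and filtered colimits of diagrams of strict monoidal functors are computed on objects and morphisms, and remain universal among lax monoidal functors. So these are sheaves in the sense of~\cite{bh}, with the same stalks.

The \emph{spectrum} $\Spec$ consists of the filters $x \subseteq \ZI(\CC)$ that contain a member of each admissible family whose join they contain; in particular $0 \notin x$.
Its basic opens are $B_u = \{x \mid u \in x\}$. The map $u \mapsto B_u$ takes finite meets to intersections and admissible joins to unions. Moreover:
\begin{enumerate}
  \item[(S1)] $B_u \subseteq B_v$ if and only if $u \leq v$;
  \item[(S2)] every open cover of $B_u$ has an admissible subcover.
\end{enumerate}
In case (a) this is Stone's representation of distributive lattices~\cite[II.3]{johnstone}. In case (b), (S1) is spatiality and (S2) is vacuous.

\section{Structure presheaf}\label{sec:presheaf}

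We now define sections over $u$ and show that their morphisms glue.
Recall that for any set $\Sigma$ of morphisms there is a functor $\CC \to \CC[\Sigma^{-1}]$ that inverts $\Sigma$, and through which every functor inverting $\Sigma$ factors uniquely. It is the identity on objects, and the morphisms of $\CC$ and the inverses of those in $\Sigma$ generate its codomain~\cite[I.1]{gz}.

\begin{definition}
  For $u \in \ZI(\CC)$, set $\Sigma_u = \{ f \mid fU \text{ is invertible}\}$ and $\CC_u = \CC[\Sigma_u^{-1}]$.
\end{definition}

Because $AU \simeq UA$, the set $\Sigma_u$ is closed under tensoring with an object on either side.
So the functors $A \otimes -$ and $- \otimes A$ descend to $\CC_u$.
The unit, associativity and interchange laws pass from morphisms of $\CC$ to their inverses and composites, making $\CC_u$ and $\CC \to \CC_u$ strict monoidal.
If $u \leq v$, then $U \simeq VU$ and so $\Sigma_v \subseteq \Sigma_u$. This gives strict monoidal \emph{restriction} functors $\CC_v \to \CC_u$, which form a presheaf by uniqueness.
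The next lemma identifies $\CC_u$ with the co-Kleisli category used in~\cite{bh}.

\begin{lemma}\label{lem:fractions}
  A morphism of $\CC$ becomes invertible in $\CC_u$ just when it lies in $\Sigma_u$.
  The map $g \mapsto g \circ (Au)^{-1}$ is a bijection $\CC(AU,B) \to \CC_u(A,B)$, under which restriction along $u = v \circ m$ is precomposition with $Am$.
\end{lemma}
\begin{proof}
  The functor $- \otimes U \colon \CC \to \CC$ induces $R \colon \CC_u \to \CC$, which proves the first claim.
  Note that $Au \in \Sigma_u$. The inverse bijection is $h \mapsto Bu \circ R(h)$. Indeed, in one direction,
  \[
    Bu \circ gU \circ (AuU)^{-1} = g \circ AUu \circ (AuU)^{-1} = g.
  \]
  In the other, $R(h)$ has image $hU$ in $\CC_u$, and $Bu \circ hU = h \circ Au$.
  The last claim follows from $Au = Av \circ Am$.
\end{proof}

\begin{lemma}\label{lem:glue}
  Let $B_u = \bigcup_{i \in J} B_{u_i}$ with $J$ nonempty. If morphisms $f_i \in \CC_{u_i}(A,B)$ agree in each $\CC_{u_i \wedge u_j}$, they are the restrictions of a unique $f \in \CC_u(A,B)$.
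\end{lemma}
\begin{proof}
  Regard $f_i$ as a morphism $AU_i \to B$. If $J$ is admissible, then $u = \bigvee u_i$ by~(S1).

  In case (b), consider the set of those $w$ that lie below some $u_i$. It is closed under binary meets and has join $u$. The restrictions of the $f_i$ form a well-defined cocone $AW \to B$ over it, which factors uniquely through the colimit $AU$.

  In case (a), the claim for $|J|=2$ is the pushout property. For $J=\{1,\ldots,n\}$ use induction: glue $f_1,\ldots,f_{n-1}$; by uniqueness the result agrees with $f_n$ on $(\bigvee_{i<n} u_i) \wedge u_n = \bigvee_{i<n} (u_i \wedge u_n)$; now glue once more.
  For infinite $J$, glue over a nonempty finite subcover by (S2). By uniqueness, adding any one index to that subcover does not change the result, which therefore restricts to every $f_i$.
\end{proof}

\section{Stalks}\label{sec:stalks}

Lemma~\ref{lem:criterion} imposes a condition for each object, and in a stalk each condition might hold on a different neighbourhood.
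This section merges them by adding an object that lists all the others. Write $S$ for the set of objects of $\CC$.

\begin{definition}
  Let $\DD_u = \coprod_{n \geq 0} (\CC_u)^{S^n}$, a disjoint union of powers.
  Its objects and morphisms of \emph{degree} $n$ are $S^n$-indexed arrays of objects and morphisms of $\CC_u$.
  Composition and restriction are entrywise. The formula $(fg)_{(s,t)} = f_s g_t$, for $s \in S^n$ and $t \in S^k$, makes $\DD_u$ strict monoidal, with $\CC_u$ as its part of degree $0$.
  Let $G$ be the object of degree $1$ with entries $G_A = A$.

  For $x \in \Spec$ put $\DD_x = \colim_{u \in x} \DD_u$. Its part of degree $0$ is the category of \emph{germs} $\CC_x = \colim_{u \in x} \CC_u$. Write $[f]$ for the germ of a morphism $f$ of $\CC$.
\end{definition}

These colimits are filtered, so a morphism that becomes invertible in $\DD_x$ already does so in some $\DD_w$ with $w \in x$.

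\begin{lemma}\label{lem:lift}
  Taking germs is a surjection $\ZI(\CC) \to \ZI(\DD_x)$, and $[u] \leq [v]$ if and only if $w \wedge u \leq v$ for some $w \in x$.
\end{lemma}
\begin{proof}
  The germ of a central idempotent meets the criterion of Lemma~\ref{lem:criterion} entry by entry.
  By Lemmas~\ref{lem:order} and~\ref{lem:fractions}, $[u] \leq [v]$ means that $UvW$ is invertible for some $w \in x$. Equivalently $WUv$ is invertible, that is, $w \wedge u \leq v$.

  Now take a central idempotent of $\DD_x$. It has degree $0$ because its codomain does. By Lemma~\ref{lem:fractions}, up to an isomorphism of its domain it is the germ of some $q \colon Q \to I$ in $\CC$.
  The two morphisms $qGQ$ and $QGq$ are invertible in $\DD_x$, and hence in a single $\DD_w$ with $w \in x$.
  Reading off entries, $qAQW$ and $QAqW$ are invertible in $\CC$ for \emph{every} object $A$. Therefore so are
  \[
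    qwAQW = qAQW \circ QwAQW, \qquad QWAqw = QWAw \circ Q(WA)qW.
  \]
  By Lemma~\ref{lem:criterion}, $qw$ is a central idempotent of $\CC$. It is the required lift, because $qw = q \circ Qw$ and $[Qw]$ is invertible.
\end{proof}

\begin{corollary}\label{cor:local}
  The category $\DD_x$ is local.
\end{corollary}
\begin{proof}
  By Lemma~\ref{lem:lift}, $[u]=1$ exactly when $u \in x$. So $[0] \neq 1$.
  If no member of an admissible family $[u_i]$ is $1$, then no $u_i$ is in $x$, and neither is $\bigvee u_i$. Thus $[\bigvee u_i]$ is an upper bound of the family other than $1$.
\end{proof}

\section{Structure sheaf}\label{sec:sheaf}

It remains to deal with objects. We add a point $\eta$ that lies in every nonempty open set, so that objects glue trivially, and a point $\infty$ at which arrays are forbidden, so that none survives globally.
To make the two new stalks local we use the chain $\cat{2} = \{0<1\}$, which is monoidal under minimum.

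\begin{theorem}\label{thm:main}
  In either case (a) or (b), $\CC$ is monoidally equivalent to the global sections of a sheaf $F$ of local categories.
  If $0 \neq 1$ in $\ZI(\CC)$, its base is $X = \Spec \sqcup \{\eta,\infty\}$, with $\Spec$ as a closed subspace, and its stalk at $x \in \Spec$ is $\DD_x$.
\end{theorem}
\begin{proof}
  If $0=1$, every object is initial, so $\CC$ is equivalent to the terminal category and the empty space will do. Assume $0 \neq 1$.

  Call $O \subseteq X$ basic when $\eta \in O$ and $O \cap \Spec = B_u$ for some $u$, which is unique by (S1).
  These sets are closed under finite intersection, so form a basis for a topology.
  Let $F(O)$ be the full monoidal subcategory of $\DD_u \times \cat{2}$ on the objects $(A,e)$ such that
  \begin{equation}\label{eq:conditions}\tag{$*$}
    e=1 \text{ if $O$ meets } \Spec, \qquad\quad A \text{ has degree $0$ if } \infty \in O.
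  \end{equation}
  Restriction makes $F$ a presheaf on the basis, acting by inclusions on objects.

  Consider a cover of a basic set $O$ by basic sets. It has at least one member, and any two members have a basic intersection.
  So a matching family of objects consists of a single object. That object lies in $F(O)$, because~\eqref{eq:conditions} is imposed point by point.
  A matching family of morphisms thus has a common domain and codomain, and glues uniquely by Lemma~\ref{lem:glue} applied to each entry.
  Hence $F$ is a sheaf on the basis. Sheaves of sets on a basis are equivalent to sheaves on the space~\cite[Theorem~II.1.3]{mm}, so $F$ extends to a sheaf of monoidal categories on $X$.

  The set $X$ is itself basic, and $\Spec$ is nonempty by (S1), so $F(X) = \CC_1 \times \{1\} \simeq \CC$.

  A point $x \in \Spec$ has the neighbourhood basis $\{B_u \cup \{\eta\} \mid u \in x\}$. Its stalk is therefore $\DD_x$, which is local by Corollary~\ref{cor:local}.
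  The points $\eta$ and $\infty$ have least neighbourhoods $\{\eta\}$ and $\{\eta,\infty\}$, and stalks $\DD_0 \times \cat{2}$ and $\CC_0 \times \cat{2}$.
  Each $\CC_0(A,B) \simeq \CC(A0,B)$ is a singleton, so all objects of degree $0$ are uniquely isomorphic to $I$.
  Both stalks thus have exactly two central idempotents, with domains $(I,0)$ and $(I,1)$, and are local.
\end{proof}

Together with Lemma~\ref{lem:lift}, this proves the Theorem of the introduction.

\section{Other base spaces}\label{sec:bases}

This section records two variations. The first shows that the arrays and the added points can often be dropped.

\begin{corollary}\label{cor:spectrum}
  In case (a) or (b), suppose $\CC$ is braided, and let $P$ be the sheafification of $B_u \mapsto \CC_u$ on $\Spec$.
  Its stalks $\CC_x$ are local, and the monoidal functor $\CC \to P(\Spec)$ is full and faithful.
  It is an equivalence if $\CC$ has admissible coproducts that are preserved by $- \otimes U$ for all $u \in \ZI(\CC)$.
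\end{corollary}
\begin{proof}
  Given a braiding, invertibility of $qQW$ and $QqW$ implies that of all $qAQW$ and $QAqW$.
  So $I$ can replace $G$, and Lemma~\ref{lem:lift} and Corollary~\ref{cor:local} hold for $\CC_x$.

  The objects of $P$ are locally constant functions into $S$. As sheafification preserves finite limits, the morphisms between constants $A$ and $B$ form the sheafification of $B_u \mapsto \CC_u(A,B)$. This is already a sheaf on the basis, by Lemma~\ref{lem:glue} and because $\CC_0(A,B)$ is a singleton. Hence the functor is full and faithful.

  A global object takes values $A_i$ on the pieces of an admissible partition of $\Spec$ into basic opens $B_{u_i}$; in case (a) this uses compactness.
  Put $A = \coprod_i A_iU_i$. Since $A_jU_jU_i$ is initial for $j \neq i$, the coprojection $A_iU_i \to A$ lies in $\Sigma_{u_i}$. So $A \simeq A_i$ in $\CC_{u_i}$, and these isomorphisms glue in $P$ because the pieces are disjoint.
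\end{proof}

The second variation proves (a) and (b) exactly as worded in~\cite{bh}, using only the necessity half of Lemma~\ref{lem:criterion}. It needs neither joins nor spatiality, but its stalks forget $\ZI(\CC)$.

\begin{proposition}\label{prop:three}
  Every small monoidal category $\CC$ is monoidally equivalent to the global sections of a sheaf of $\bigvee$-local categories on a space with three points.
\end{proposition}
\begin{proof}
  Give $\cat{E} = \coprod_{n \geq 0} \CC^{n+1}$ the tensor product
  \[
    (f_0,\ldots,f_n)(g_0,\ldots,g_k) = (f_0,\ldots,f_{n-1},f_ng_0,g_1,\ldots,g_k).
  \]
  The degree $n$ is a strict monoidal functor to the discrete category $(\mathbb{N},+)$, with fibre $\CC$ over $0$.
  A central idempotent $u$ of $\cat{E}$ has degree $0$, and $u(I,I)U = (u,U)$ is invertible, so $u=1$.
  Regard chains as monoidal under minimum, and consider the functors
  \[
    \cat{E} \times \{0,2\} \longrightarrow \mathbb{N} \times \{0,1,2\} \longleftarrow \{0\} \times \{1,2\}
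  \]
  given by the degree and by inclusions. In each of the three categories the central idempotents form a chain of two or three elements, so each is $\bigvee$-local. The pullback is $\CC \times \{2\}$.
  Finally, topologise $\{a,\eta,b\}$ so that the nonempty opens are the sets containing $\eta$. A sheaf on this space amounts to a diagram $F_a \to F_\eta \leftarrow F_b$ of its stalks, and its global sections are the pullback.
\end{proof}

\section{Examples}\label{sec:examples}

Two partially ordered monoids, regarded as monoidal categories, show why Theorem~\ref{thm:main} departs from the construction in~\cite{bh}.

\begin{example}\label{ex:objects}
  Let $\CC = \{(m,n) \in \mathbb{N}^2 \mid m=n \text{ or } mn=0\}$, with componentwise order and multiplication.
  It is symmetric, and $\ZI(\CC) = \{0,1\}^2$. Joins are universal because they are so in $\mathbb{N}^2$, and the squares are pullbacks for the same reason. The spectrum is discrete with two points.

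  A representation by local categories over this space would give $\CC \simeq F_1 \times F_2$ with two central idempotents in each factor.
  The central idempotents $U=(1,0)$ and $V=(0,1)$ would correspond, in some order, to $(I,0)$ and $(0,I)$.
  In such a product, any objects $B$ and $B'$ admit an $A$ with $AU \simeq BU$ and $AV \simeq B'V$.
  For $B=(1,1)$ and $B'=(2,2)$ this forces $A=(1,2)$, which is not in $\CC$.

  So no sheaf of local categories on the spectrum represents $\CC$.
  The step that fails in~\cite{bh} is Proposition~6.3: replacing $\CC_0$ by the equivalent terminal category changes the equaliser for a disjoint cover.
\end{example}

\begin{example}\label{ex:relations}
  Let $\CC$ consist of the sequences of binary relations on $\{1,2\}$ that are eventually constant, with eventual value contained in the identity relation. Order them by inclusion and multiply them by composition, term by term.
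  Each term of a central idempotent is contained in the identity and commutes with all relations, so is empty or the identity.
  Thus $\ZI(\CC)$ is the Boolean algebra of finite and cofinite subsets of $\mathbb{N}$. Termwise inspection shows that finite joins are universal and that the squares are pullbacks.

  At the prime filter $x$ of cofinite sets, taking eventual values is a monoidal equivalence from $\CC_x$ to the subsets of $\{1,2\}$ under intersection.
  All four subsets are central idempotents, so $\CC_x$ is not $\vee$-local.
  Hence~\cite[Lemma~8.2]{bh} fails without a braiding; its proof invokes~\cite[Lemma~7.4]{bh}, which assumes one.
  This example imitates a familiar one with $2 \times 2$ matrices, showing that a Pierce stalk of a noncommutative ring may acquire new central idempotents; see~\cite{bs} for that theory.
\end{example}

\section{Further work}\label{sec:further}

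We have treated the representation theorem only, and not the later sections of~\cite{bh}. Two questions suggest themselves.
\begin{itemize}
  \item Which of the preservation and functoriality results of~\cite{bh} have counterparts for the sheaf of Theorem~\ref{thm:main}? Arrays depend on the set of objects, so a different choice of test object may be needed.
  \item Which monoidal categories have all their categories $\CC_x$ of germs local? A braiding suffices, and Example~\ref{ex:relations} shows that some condition is necessary.
\end{itemize}

\end{document}
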